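\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newenvironment{Definition}{\refstepcounter{Theorem}\medskip\noindent{\bf Definition \theTheorem}\ }{\par\medskip}
\newenvironment{Proof}[1][Proof]{\noindent{\bf #1}\ }{\hfill$\Box$\par\medskip}

\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\Pres}{\mathrm{Pr}}

\title{Representing Scott Sets by Maximal Substructures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A nonempty family $S\subseteq 2^\omega$ is a {\em Scott set} when it has two closure properties:

\smallskip
i) whatever is computable from finitely many members of $S$ belongs to $S$;

ii) each infinite subtree of $2^{<\omega}$ coded in $S$ has an infinite path in $S$.

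\medskip
The subsets of $\omega$ coded in a nonstandard model of Peano arithmetic form a Scott set, called the standard system of the model. Scott \cite{scott} proved that all countable Scott sets occur in this way, and Knight and Nadel \cite{kn2} extended this to cardinality $\aleph_1$. The Scott set problem asks whether the cardinality bound can be dropped; see \cite{wang} for a discussion.

The following notion, which comes from \cite{kn1}, \cite{w} and \cite{mm}, lets one pose a similar question for other theories. Languages are computable, and formulas are identified with their G\"odel numbers.

\begin{Definition}
Let $S$ be a Scott set. A structure $\M$ is {\em $S$-saturated} if:

i) $\tp(\bar a)\in S$ for all finite tuples $\bar a$ from $\M$;

ii) for each complete type $p(v,\bar w)\in S$ and each $\bar a$ from $\M$ such that $p(v,\bar a)$ is finitely satisfiable in $\M$, some element of $\M$ realizes $p(v,\bar a)$.
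\end{Definition}

Dolich, Knight, Lange and Marker \cite{dklm} proved that real closed fields and Presburger arithmetic have $S$-saturated models for all Scott sets $S$. Their models are built by realizing one type at a time. At each step, a search algorithm shows that the types over the old parameters stay in $S$. For Presburger arithmetic there is a second case, with its own computation.

This note derives both theorems from one short lemma. Inside an $\omega$-saturated model, take a maximal set $M$ whose finite tuples have their types in $S$. If a realization of a type in $S$ cannot be added to $M$, we compare it with a second realization, supplied by the tree property, and find a point of $M$ between the two. In a real closed field that point already realizes the type. In Presburger arithmetic it only needs its residues corrected, and the elements used for this can be put into $M$ at the outset. Thus the search algorithm is not needed, and the type of a correcting element over arbitrary parameters never has to be computed.

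Two ideas are taken from \cite{dklm}: that an omitted cut leaves no freedom in extending a type, and that residues can be corrected by adding a small infinite element. The use of maximality resembles the classical realization of the residue field of a real closed field as a maximal archimedean subfield. Apart from basic model theory, we assume only that the two theories are complete, are decidable, and eliminate quantifiers (see \cite[\S\S 3.1, 3.3]{marker}).

From now on, $S$ is a fixed Scott set. The tree property enters only through the following well-known observation.

\begin{Lemma}\label{complete}
Let $T\in S$ be a complete theory. Any set of formulas $\Sigma(\bar x)\in S$ that is consistent with $T$ extends to a complete type of $T$ lying in $S$.
\end{Lemma}

\begin{Proof}
Effectively list the formulas in $\bar x$ as $\phi_0,\phi_1,\dots$, and put $\phi^1=\phi$ and $\phi^0=\neg\phi$. Consider the tree of all $\sigma\in2^{<\omega}$ such that $T$ contains $\exists\bar x\bigwedge_{i<|\sigma|}\phi_i^{\sigma(i)}$, and $\sigma(i)=1$ for each $i<|\sigma|$ with $\phi_i\in\Sigma$. It is computable from $T\oplus\Sigma$, and its infinite paths are the completions of $\Sigma$. So it is infinite and has a path in $S$.
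\end{Proof}

\section{Real Closed Fields}

A nonstandard model of Peano arithmetic with standard system $S$ yields an $S$-saturated real closed field, by work of D'Aquino, Knight and Starchenko \cite{dks}. The next theorem needs no such model. In \cite{dklm} it is proved by the method described above, and a second proof is sketched using the valuation theory of \cite{dkl}.

\begin{Theorem}[Dolich--Knight--Lange--Marker]\label{rcf}
Whatever the Scott set $S$, some real closed field is $S$-saturated.
\end{Theorem}

We state the main lemma so that it also applies in the next section. Let $\U$ be a linearly ordered structure, possibly with further operations and relations, whose theory is in $S$.

\begin{Definition}
A set $A\subseteq\U$ is {\em good} if $\tp(\bar a)\in S$ for all finite tuples $\bar a$ from $A$.
\end{Definition}

Permuting, repeating or deleting coordinates does not take a type out of $S$. The empty set is good, and so is the union of a chain of good sets. By Zorn's lemma, every good set lies in a maximal one.

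Two elements have the {\em same cut over $\bar c$} if each member of the definable closure $\dcl(\bar c)$ is below both, above both, or equal to both. Consider the following property of $\U$.

\begin{itemize}
\item[$(*)$] Elements with the same type over $\emptyset$ and the same cut over a finite tuple $\bar c$ have the same type over $\bar c$.
\end{itemize}

\begin{Lemma}\label{main}
Suppose $\U$ is $\omega$-saturated and satisfies $(*)$. Let $M$ be a maximal good subset of $\U$.

i) $M$ is definably closed.

ii) Let $p(v,\bar w)\in S$ be a complete type, and let $\bar a$ be a tuple from $M$ with $p(v,\bar a)$ finitely satisfiable in $\U$. Then there are $d\in M$ and realizations $b,b'\in\U$ of $p(v,\bar a)$ such that $b\le d\le b'$.
\end{Lemma}

\begin{Proof}
i) Let $d\in\dcl(M)$. For any tuple $\bar c$ from $M$ large enough to define $d$, the type $\tp(d,\bar c)$ is computable from $\tp(\bar c)$. So $M\cup\{d\}$ is good, and $d\in M$.

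ii) Let $b\in\U$ realize $p(v,\bar a)$. If $b\in M$, take $d=b'=b$. Otherwise, maximality gives a tuple $\bar c$ from $M$ with
$$\tp(b,\bar a,\bar c)\notin S.$$
Write $\tp(\bar a,\bar c)$ in the variables $\bar w,\bar u$. The set $p(v,\bar w)\cup\tp(\bar a,\bar c)$ is in $S$, and $(b,\bar a,\bar c)$ satisfies it. By Lemma \ref{complete} it has a completion in $S$. Hence, by $\omega$-saturation, $p(v,\bar a)$ has a realization $b'\in\U$ with
$$\tp(b',\bar a,\bar c)\in S.$$
So $b$ and $b'$ have different types over $\bar a\bar c$, although their types over $\emptyset$ agree. By $(*)$ their cuts over $\bar a\bar c$ differ. After interchanging $b$ and $b'$ if necessary, we have $b\le d\le b'$ for some $d\in\dcl(\bar a,\bar c)\subseteq M$.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{rcf}]
Let $\U$ be an $\omega$-saturated real closed field. In $\U$, the cut of an element over $\bar c$ determines its type over $\bar c$. Indeed, if $b<b'$ have the same cut, then no nonzero polynomial over $\Z[\bar c]$ has a root in $[b,b']$. So each such polynomial has the same sign at $b$ and $b'$, and quantifier elimination applies. In particular, $(*)$ holds.

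Let $K$ be a maximal good subset of $\U$. Being definably closed, $K$ is a real closed subfield, so $K\preceq\U$ and all types realized in $K$ are in $S$. Suppose $p(v,\bar w)\in S$ is complete, $\bar a$ is from $K$, and $p(v,\bar a)$ is finitely satisfiable. Take $b\le d\le b'$ as in Lemma \ref{main}. Since $b$ and $b'$ have the same cut over $\bar a$, the element $d\in K$ has that cut too. Therefore $d$ realizes $p(v,\bar a)$.
\end{Proof}

Note that $\U$ and $K$ were arbitrary: in any $\omega$-saturated real closed field, every maximal good subset is an $S$-saturated real closed subfield.

\section{Presburger Arithmetic}

Let $\Pres$ be the theory of $(\Z,+,<)$. Knight and Nadel \cite{kn2} constructed $S$-saturated models for the additive group without its order, and raised the question for $\Pres$. It was answered in \cite{dklm}.

\begin{Theorem}[Dolich--Knight--Lange--Marker]\label{pr}
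Whatever the Scott set $S$, some model of $\Pres$ is $S$-saturated.
\end{Theorem}

We add symbols for $0$, $1$, subtraction, and divisibility by each standard $n\ge1$. These are definable, and with them $\Pres$ eliminates quantifiers. The {\em residue sequence} of an element $x$ is
$$\rho(x)=(x\bmod n:n\ge1).$$
Let $R$ be the set of residue sequences, of elements of arbitrary models of $\Pres$, that belong to $S$. For positive $x$ and $y$, write $x\ll y$ if $nx<y$ for all standard $n$. Thus $1\ll y$ says that $y$ is positive and infinite.

The first lemma is a standard consequence of quantifier elimination. It implies $(*)$, since the type of $x$ over $\emptyset$ determines $\rho(x)$.

\begin{Lemma}\label{qe}
In a model of $\Pres$, the type of $b$ over $\bar c$ is determined by $\rho(b)$ and the cut of $b$ over $\bar c$.
\end{Lemma}

\begin{Proof}
The divisibility conditions on $b$ over $\bar c$ are decided by $\rho(b)$. The other atomic formulas that depend on $v$ are Boolean combinations of inequalities $kv\le t(\bar c)$, with $k\geq 1$ standard and $t$ a term. Such an inequality says $v\le\lfloor t(\bar c)/k\rfloor$, and the right side is in $\dcl(\bar c)$.
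\end{Proof}

The second lemma provides the elements that will correct residues.

\begin{Lemma}\label{small}
There are an $\omega$-saturated $\U\models\Pres$ and a good set $E\subseteq\U$ such that, for each $r\in R$ and each positive infinite $h\in\U$, some $e\in E$ satisfies $0<e<h$ and $\rho(e)=r$.
\end{Lemma}

\begin{Proof}
Order $R$ linearly and let $\U_0=\Z$. Given $\U_k$, choose an $\omega$-saturated $\U_{k+1}\succeq\U_k$ containing elements $e_{k,r}$, for $r\in R$, such that:
\begin{itemize}
\item $\rho(e_{k,r})=r$ and $1\ll e_{k,r}$;
\item $e_{k,r}\ll e_{k,s}$ whenever $r<s$;
\item $e_{k,r}\ll h$ for all positive infinite $h\in\U_k$.
\end{itemize}
Compactness allows this, because finitely many of the required congruences and inequalities can always be met by standard integers, chosen in increasing order. Let $\U=\bigcup_k\U_k$, which is $\omega$-saturated, and let $E$ consist of all the $e_{k,r}$. It remains only to see that $E$ is good.

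Any finite subset of $E$ can be listed as $e_1,\dots,e_m$ so as to satisfy
$$1\ll x_1\ll\dots\ll x_m,\qquad \rho(x_i)=\rho(e_i)\quad(1\le i\le m).$$
These conditions form a set of formulas in $S$. They determine the residues of each term $n_0+n_1x_1+\dots+n_mx_m$, and also its sign, which is that of the last nonzero coefficient. By quantifier elimination their only completion is $\tp(e_1,\dots,e_m)$, so this type is in $S$ by Lemma \ref{complete}.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{pr}]
Take $\U$ and $E$ from Lemma \ref{small}, and extend $E$ to a maximal good set $G$. By Lemma \ref{main}, $G$ is definably closed. Since $\Pres$ has definable Skolem functions (choose a witness of least absolute value, nonnegative if possible), $G\preceq\U$. So all types realized in $G$ are in $S$.

Suppose $p(v,\bar w)\in S$ is complete, $\bar a$ is from $G$, and $p(v,\bar a)$ is finitely satisfiable. Take $b\le d\le b'$ as in Lemma \ref{main}. If $b=b'$, then $d$ realizes $p(v,\bar a)$. Otherwise $b'-b$ is positive and divisible by every standard $n\geq 1$, so it is infinite. Hence $b'-d$ or $d-b$ is infinite. The sequences $\rho(b-d)$ and $\rho(d-b)$ are computable from $p$ and $\tp(d)$, so they are in $R$.

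If $b'-d$ is infinite, choose $e\in E$ with $0<e<b'-d$ and $\rho(e)=\rho(b-d)$, and put $g=d+e$. If not, choose $e\in E$ with $0<e<d-b$ and $\rho(e)=\rho(d-b)$, and put $g=d-e$. Either way,
$$g\in G,\qquad b<g<b',\qquad \rho(g)=\rho(b).$$
Lying between $b$ and $b'$, the element $g$ has their cut over $\bar a$. By Lemma \ref{qe}, it realizes $p(v,\bar a)$.
\end{Proof}

\end{document}
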